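# Global Instability of a Freefalling Two-fluid Plasma around a Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability of a cold electron-positron or electron-ion plasma, falling freely along a radial magnetic field into a Schwarzschild black hole, is studied with the exact 3+1 equations from the horizon to infinity. Let $p$ be the plasma frequency at the horizon in units of $1/r_H$. If the magnetization at the horizon exceeds $25\sqrt{15}/18\approx5.38$, the flow is proved to be unstable for all sufficiently large $p$. A number of multipoles proportional to $p$ then carry smooth, finite-energy modes whose growth rate is at least a constant times $1/(r_H\ln p)$. The threshold is sharp for this family of modes, and no mode of any kind grows faster than $5/(4r_H)$.

*PACS:* 95.30.Qd, 95.30.Sf, 97.60.Lf

## 1. Introduction

Matter falling into a black hole is usually ionized and magnetized. Whether such an inflow is stable is therefore a question for plasma physics and general relativity together, and radial freefall is the simplest case in which to ask it.

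Thorne, Price and Macdonald [1] gave the 3+1 form of the equations needed for this purpose. Buzzi, Hines and Treumann [3] used it to carry the two-fluid waves of Sakai and Kawata [2] to the neighbourhood of a Schwarzschild horizon, and solved local dispersion relations numerically. Rahman [4] solved the WKB dispersion relations of a freefalling plasma analytically and interpreted imaginary wave numbers as damped and growing modes. A complex wave number at real frequency does not, however, decide whether a disturbance grows in time. That requires boundary conditions at the horizon and at infinity.

Global results exist for other media. Moncrief [5] proved the stability of potential perturbations of the spherical accretion of a neutral gas. Cannizzaro et al. [6] computed the modes of a static, unmagnetized plasma and found no growing ones for a nonrotating hole. In magnetohydrodynamics, Williams [7] argued that a smooth passage from super-Alfvénic to sub-Alfvénic inflow is unstable, and Guilet et al. [8] studied the accumulation of waves at such a surface.

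There is also relevant work on analogue gravity. Corley and Jacobson [9] discovered that dispersive waves trapped between two horizons can amplify themselves. The modes of this "black hole laser", including non-oscillating ones, were analysed in model equations in [10, 11]. The instability found below is of this type, with two Alfvén points acting as the horizons.

In this paper we prove that the freefalling plasma of [3, 4], taken cold, has true growing modes once its magnetization passes an explicit threshold. Both fluids, all field components and the spherical geometry are retained, and the errors of the asymptotic steps are bounded. To our knowledge this is the first proof of a global instability of this flow. It occurs when the local growth condition of [4] *fails* over a range of radii.

Sections 2 and 3 give the background and the linearized equations. Section 4 treats the energy flux and the boundary conditions, and Sec. 5 the local dispersion relation. The solutions are followed outside the Alfvén points in Sec. 6 and between them in Sec. 7. The theorem is obtained in Sec. 8, and Sec. 9 contains our remarks. We use Gaussian units in which the speed of light and $r_H=2M$ equal one.

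## 2. 3+1 Formalism for the Freefalling Plasma

We slice the spacetime by the proper time $\tau$ of observers falling from rest at infinity:

$$ds^2=-d\tau^2+|d\mathbf x-\mathbf V d\tau|^2,\qquad \mathbf V=-v\hat{\mathbf r},\quad v=r^{-1/2},\quad f=1-v^2 .$$

The slices are flat and cross the future horizon regularly. Since $\tau$ differs from Schwarzschild time by a function of $r$, growth rates are the same in both.

The two fluids have charges $q_1=-e$, $q_2=e$ and masses $m_1\le m_2$. They move with these observers, with

$$n_1=n_2=n=n_Hv^3,\qquad \mathbf B=B_Hv^4\,\hat{\mathbf r},$$

as in [4]. We take them cold, so that this is an exact solution of the two-fluid equations on the fixed metric. Define

$$\omega_p^2=4\pi e^2n\Big(\frac1{m_1}+\frac1{m_2}\Big)=p^2v^3,\qquad \Omega=\frac{eB}{\sqrt{m_1m_2}},\qquad h=\frac{m_2-m_1}{\sqrt{m_1m_2}},$$

$$\sigma=\frac{\Omega^2}{\omega_p^2}=\frac{B^2}{4\pi n(m_1+m_2)}=\sigma_H\,r^{-5/2}.$$

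## 3. Linearized Two-fluid Equations

The perturbations measured by the falling observers obey

$$\begin{aligned}
\partial_\tau\mathbf b-\nabla\times(\mathbf V\times\mathbf b)+\mathbf V\,\nabla\!\cdot\mathbf b&=-\nabla\times\mathbf E,\\
\partial_\tau\mathbf E-\nabla\times(\mathbf V\times\mathbf E)+\mathbf V\,\nabla\!\cdot\mathbf E&=\nabla\times\mathbf b-4\pi en(\delta\mathbf v_2-\delta\mathbf v_1),\\
(\partial_\tau+\mathbf V\!\cdot\!\nabla)\delta\mathbf v_s+\delta\mathbf v_s\!\cdot\!\nabla\mathbf V&=(q_s/m_s)(\mathbf E+\delta\mathbf v_s\times\mathbf B),
\end{aligned}\tag{1}$$

together with

$$\partial_\tau\delta n_s+\nabla\!\cdot(\delta n_s\mathbf V+n\,\delta\mathbf v_s)=0,\qquad \nabla\!\cdot\mathbf b=0,\qquad\nabla\!\cdot\mathbf E=4\pi e(\delta n_2-\delta n_1).\tag{2}$$

We use the normalized relative and bulk velocities

$$\mathbf j=\sqrt{\frac{4\pi nm_1m_2}{m_1+m_2}}\,(\delta\mathbf v_2-\delta\mathbf v_1),\qquad \mathbf u=\sqrt{\frac{4\pi n}{m_1+m_2}}\,(m_1\delta\mathbf v_1+m_2\delta\mathbf v_2).$$

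Let $Y$ be a real spherical harmonic of degree $l\ge1$. Put $L=\sqrt{l(l+1)}$, $k=L/r$, $\mathbf X=-r\nabla Y/L$ and $\mathbf X_*=\hat{\mathbf r}\times\mathbf X$. With a time factor $e^{\lambda\tau}$ understood, write

$$\begin{aligned}
r\mathbf E&=E_1\mathbf X+E_2\mathbf X_*-a_2Y\hat{\mathbf r},& r\mathbf b&=b_1\mathbf X_*-b_2\mathbf X+a_4Y\hat{\mathbf r},\\
r\mathbf j&=-a_1\mathbf X-a_3\mathbf X_*+c_2Y\hat{\mathbf r},& r\mathbf u&=c_3\mathbf X-c_1\mathbf X_* .
\end{aligned}$$

The radial part of $\mathbf u$ is merely advected, and it vanishes in a growing mode of finite energy. Equations (1) become

$$\begin{aligned}
(b_1-vE_1)'&=\omega_pa_1-\lambda E_1,& (E_1-vb_1)'&=ka_2-\lambda b_1,\\
(b_2-vE_2)'&=\omega_pa_3+ka_4-\lambda E_2,& (E_2-vb_2)'&=-\lambda b_2,\\
va_1'&=(\lambda-\tfrac{3v}{4r})a_1+\omega_pE_1-\Omega c_1+h\Omega a_3,& va_2'&=(\lambda-\tfrac vr)a_2+kb_1-\omega_pc_2,\\
va_3'&=(\lambda-\tfrac{3v}{4r})a_3+\omega_pE_2-\Omega c_3-h\Omega a_1,& va_4'&=(\lambda-\tfrac vr)a_4+kE_2,\\
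vc_i'&=(\lambda-\tfrac{3v}{4r})c_i+\Omega a_i\quad(i=1,3),& vc_2'&=(\lambda+\tfrac{3v}{4r})c_2+\omega_pa_2 .
\end{aligned}\tag{3}$$

Let $U$ be the vector of these eleven amplitudes. A solution is *regular* if it is smooth at $r=1$, and *decaying* if it is square integrable at infinity. A *growing mode* is a nonzero regular, decaying solution with $\operatorname{Re}\lambda>0$. The system (3) makes sense for every real $L>0$, and we use this freedom below.

## 4. Energy Flux and Boundary Conditions

The flux

$$\mathcal F=2\operatorname{Re}(E_1\bar b_1+E_2\bar b_2)-v|U|^2$$

has two positive and nine negative directions for $r>1$, and it is nonpositive at $r=1$. From (3),

$$\mathcal F'=-2\operatorname{Re}\lambda\,|U|^2+\frac vr\Big[\tfrac52\sum_{i=2,4}|a_i|^2+2\sum_{i=1,3}(|a_i|^2+|c_i|^2)-|c_2|^2-\tfrac12\sum_{i=1,2}(|E_i|^2+|b_i|^2)\Big].\tag{4}$$

Integration over $r\ge1$ shows that every growing mode has

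$$\operatorname{Re}\lambda\le5/4.\tag{5}$$

**The horizon.** Only $E_i+b_i$ have singular equations at $r=1$, with exponent $-1-2\lambda$. For $\lambda>0$ the regular solutions therefore form a nine-dimensional space, depending continuously on $(\lambda,L)$. By (4), $(r^3\mathcal F)'\le-|U|^2/6$ on $[1,6/5]$. Hence regular solutions satisfy

$$\int_1^r|U|^2dr\le-6r^3\mathcal F(r),\qquad r\le 6/5.\tag{6}$$

**Infinity.** If $\lambda\ge\frac52R^{-3/2}$, then $\mathcal F'\le-\lambda|U|^2$ for $r\ge R$. Decaying solutions thus satisfy

$$\mathcal F(R)\ge\lambda\int_R^\infty|U|^2dr,\tag{7}$$

and they fall off exponentially.

By (7) and the signature of $\mathcal F$, they span at most two dimensions. To obtain two, take at a distant radius a plane on which $\mathcal F>0$, and let that radius tend to infinity. The same integration bounds these solutions in $L^2$ by their values at $R$, so any limiting plane consists of decaying solutions. This compactness argument, together with uniqueness, also shows that the plane is continuous in $(\lambda,L)$.

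The positivity of $\mathcal F$ for decaying solutions also excludes spherical growing modes, since for $l=0$ the flux is $-v|U|^2$.

**The constraints.** Given a growing mode, integrate the continuity equations inward from infinity to obtain decaying $\delta n_s$. The errors in the last two equations of (2) satisfy the homogeneous continuity equation. Its nonzero solutions grow like $r^{-3/2}\exp(2\lambda r^{3/2}/3)$, so the errors vanish. A growing mode thus solves all of (1) and (2).

For real $\lambda>0$, let $D(\lambda,L)$ be the determinant of continuous real bases of the decaying and regular solutions. It vanishes exactly when there is a growing mode. We shall find zeros from a change of sign, as in the Evans function method of Pego and Weinstein [12].

## 5. Local Dispersion Relation

Assume $\sigma_H>0$ and put $\kappa=L/p$, $\chi=k^2/\omega_p^2=\kappa^2v$ and $N=v^{3/2}\operatorname{diag}(1,\sqrt\chi,1,\sqrt\chi)$. Introduce

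$$q_i=\frac{r^{3/4}c_i}{\sqrt{\sigma_H}}\ \ (i=1,3),\qquad q_2=\kappa r^{-3/4}c_2,\qquad q_4=b_2-vE_2-q_3,\qquad y=N^{-1}a,$$

$$d=(b_1-vE_1-q_1,\ \ E_1-vb_1-q_2,\ \ E_2-vb_2).$$

From here on $q=(q_1,\dots,q_4)$ denotes these variables. In them, (3) takes the exact form

$$U'=(pA+\lambda A_1)U,\tag{8}$$

where $A$ and $A_1$ depend only on $r$ and $\kappa$, and

$$A(q,y,d)=\big(N^2y,\ \ Pq+h\sqrt{\sigma_H}\,JN^2y+Zd,\ \ 0\big).$$

The only nonzero entries of $J$ are $J_{13}=-J_{31}=1$. The matrix $Z$ is smooth and will not be needed. The matrix $W=NPN$ is block diagonal, with blocks

$$W_A=\frac{v^3}f\begin{pmatrix}1-\sigma f/v^2&\sqrt\chi/v\\ \sqrt\chi/v&\chi-f/v^2\end{pmatrix},\qquad W_F=\frac{v^3}f\begin{pmatrix}1-\sigma f/v^2&\sqrt\chi\\ \sqrt\chi&\chi\end{pmatrix}.$$

It also follows from (3) that $A$ is skew with respect to $\mathcal F$, and that

$$\mathcal F(A_1U,\tilde U)=-\langle U,\tilde U\rangle,\tag{9}$$

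where the scalar product is that of the original amplitudes.

Besides three zeros, the eigenvalues $\mu$ of $A$ are the roots of $\det(\mu^2-\mu gJ-W)$, where $g^2=h^2\sigma v$. This determinant equals

$$\Delta(\mu^2)=\det(\mu^2-W_A)\det(\mu^2-W_F)+g^2\mu^2(\mu^2-W_{22})(\mu^2-W_{44}).$$

Both blocks have a negative eigenvalue, and

$$\det W_F=-\frac{\sigma\chi v^4}f,\qquad \det W_A=\frac{\sigma v^2}f(1-G),$$

$$G=v^2(1+\chi)\Big(1+\frac1\sigma\Big)=\frac1r+\frac{\kappa^2}{r^{3/2}}+\frac{r^{3/2}+\kappa^2r}{\sigma_H}.\tag{10}$$

The flow outruns the long oblique Alfvén waves where $G>1$.

For pairs and $\kappa\to0$, the root $\mu^2=W_{11}$ is Eq. (50) of [4], with the static observer's squared wave number equal to $-fp^2\mu^2$. The growth condition proposed there is thus $G(r,0)>1$. It describes a stationary evanescent field. Indeed, the terms of order $p$ conserve energy, so real wave numbers give real local frequencies.

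### 5.1 The Alfvén points

The function $G$ is strictly convex in $r$ and increasing in $\kappa$. It exceeds 1 at $r=1$ and at large $r$. At $\kappa=0$ it takes values below 1 exactly when

$$\sigma_H>\sigma_c=\min_{r>1}\frac{r^{5/2}}{r-1}=\frac{25\sqrt{15}}{18}.$$

In that case there is a unique $\kappa_c>0$ for which $\min_rG=1$; let $r_*$ be the minimizer. For $\kappa<\kappa_c$ the equation $G=1$ has two simple roots $r_1<r_2$, the Alfvén points.

At $(r_*,\kappa_c)$ put $\theta=\chi/(1+\chi)$ and $\vartheta=1/(1+\sigma)$. Then $v^2=(1-\theta)(1-\vartheta)$, $W_{11}=-v\sigma\theta/f$ and $W_{22}=-v\vartheta/f$. Therefore

$$\Delta(0)=0,\qquad \Delta'(0)=\frac vf\big[\sigma\theta+(1+h^2)\vartheta\big]\det W_F<0 .$$

Near this point $\Delta$ consequently has a positive root $\mu_F^2$ and a small simple root

$$w=\Gamma\,(G-1),\qquad \Gamma(r_*,\kappa_c)=\frac{v\sigma}{\sigma\theta+(1+h^2)\vartheta},\tag{11}$$

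with $\Gamma$ smooth and positive.

At $(r_*,\kappa_c)$, the matrix $A$ is nilpotent but not zero on its five-dimensional generalized kernel, because $\ker W$ is one-dimensional. Hence $\mathcal F$ is indefinite on that subspace. The pair $\pm\mu_F$ uses the second positive direction of $\mathcal F$. It follows that this pair is simple, and that $\mathcal F$ is negative definite on the remaining four-dimensional invariant subspace. This decomposition persists nearby.

### 5.2 Split points

Call a point *split* if $A$ has two eigenvalues with negative real part there. Their invariant subspace is null for $\mathcal F$ and is paired with that of the opposite eigenvalues. The signature then forces the other seven eigenvalues to be imaginary, with $\mathcal F$ negative definite on their invariant subspace.

Points near $(r_*,\kappa_c)$ with $G>1$ are split, by (11).

So are all points with $W_{11}>6g^2$. For $g=0$ this is immediate. For $g>0$, the matrix $W$ has two negative eigenvalues and two exceeding $6g^2$. On the boundary of $\{|\arg\mu|<\pi/4,\ |\mu|>2g\}$ we then have $g|\mu|\,\|(\mu^2-W)^{-1}\|<1$. Rouché's theorem gives two roots inside, and their negatives are also roots.

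The condition $W_{11}>6g^2$ reads $r^{3/2}>(1+6h^2)\sigma_Hf$. It holds for $1<r\le r_a$ and for $r\ge R_0$, with suitable $r_a\le6/5$ and $R_0$.

## 6. Waves in the Super-Alfvénic Region

From now on $\kappa$ lies in a compact interval $K\subset(0,\infty)$, $p$ is large, and $p^{-\delta}\le\lambda\le2$ for a small fixed $\delta\le1/20$. Constants $c,C>0$ are independent of $p$, $\lambda$ and $\kappa$.

### 6.1 Dominant solutions

At split points write $U=x+z$, where $x$ is the spectral component with $\operatorname{Re}\mu<0$. Use Lyapunov norms on the two hyperbolic subspaces, and $-\mathcal F$ on the central one. With $\Lambda=p^{1/20}$, these norms are comparable to $|U|$ within a factor $\Lambda$, and

$$\|x\|'\le-\frac p\Lambda\|x\|+\Lambda(\|x\|+\|z\|),\qquad \|z\|'\ge-\Lambda(\|x\|+\|z\|).\tag{12}$$

This is clear on a fixed compact interval of split points. It also holds on $[R_0,p^\delta+1]$ if $\delta$ is small enough. The projections, the norms, their inverses and their derivatives are continuous semialgebraic functions on $[R_0,\infty)\times K$, and such functions are bounded by a power of $r$ [13, Prop. 2.6.2].

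The ratio $t=\|z\|/\|x\|$ obeys $t'\ge pt/\Lambda-\Lambda(1+t)^2$. Thus $t'\ge pt/2\Lambda$ for $p^{-3/4}\le t\le p^{1/2}$. Call a nonzero solution *dominant* at a point if $t\le p^{1/2}$ there. On intervals of split points we obtain two rules.

**(A)** A dominant solution stays dominant toward smaller $r$. Its component $\|x\|$ increases in that direction at a rate of at least $p/2\Lambda$. After any fixed distance, $t\le p^{-3/4}$.

**(B)** Suppose that a nonzero solution and a Hermitian form $Q$ satisfy, at a point $r$ and for a fixed $\ell>0$,

$$c\lambda\int_r^{r+\ell}|U|^2dr\le Q(U(r))\le\Lambda(\|x\|+\|z\|/p)(\|x\|+\|z\|).$$

Then the solution is dominant at $r$.

To prove (B), suppose that $t(r)>p^{1/2}$. This persists toward larger $r$, and so $\|z\|'\ge-2\Lambda\|z\|$. The left member is then at least $c\Lambda^{-4}\|z(r)\|^2$, while the right member is at most $4\Lambda p^{-1/2}\|z(r)\|^2$. This is impossible for large $p$.

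Since $\mathcal F\le0$ when $x=0$, rule (B) applies to (7) with $R=p^\delta$. Rule (A) contradicts (6) for any solution that is dominant at $r_a$. We conclude:

$$\text{Nonzero decaying solutions are dominant at }R_0.\quad\text{No regular solution is dominant at }r_a.\tag{13}$$

### 6.2 Passage through points that are not split

In an electron-ion plasma, whistler waves may travel outward and may be trapped even where $G>1$. We control them with a form built from the wave action, in the manner of Kreiss's symmetrizers [14].

**Lemma 1.** *Let $G>1$ on $[r',r'']\times K$. There is a Hermitian form $Q=Q_0+O(1/p)$ such that $dQ(U)/dr\le-c\lambda|U|^2$ along solutions. At split points, $Q_0\le0$ on vectors with $x=0$.*

*Proof.* On the subspace $d=0$ define the constant skew form

$$\varpi(U,\tilde U)=\tilde q^*y-\tilde y^*q-h\sqrt{\sigma_H}\,\tilde q^*Jq .$$

Substitution gives

$$\varpi(AU,\tilde U)=\tilde q^*Pq-\tilde y^*N^2y=\mathcal F(U,\tilde U)/v .\tag{14}$$

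In particular, $A$ is skew for $\varpi$.

Near any base point $(r,\kappa)$, group the eigenvalues of $A$ into four clusters. These are the eigenvalues that at the base point are zero, positive imaginary, negative imaginary, or off the imaginary axis. Call the spectral projections $\Pi_0,\Pi_+,\Pi_-,\Pi_h$. Each cluster is symmetric under $\mu\to-\bar\mu$, so the ranges are mutually orthogonal for $\mathcal F$. Since $G\ne1$, the vector $d$ is a coordinate on the range of $\Pi_0$ and vanishes on the other three ranges.

Define $\psi=iA^{-1}(\Pi_+-\Pi_-)$ locally, and patch these definitions with a partition of unity. The result commutes with $A$ and is self-adjoint for $\mathcal F$. Near every base point it still vanishes on the range of $\Pi_0$ and equals $\pm iA^{-1}$ on the range of $\Pi_\pm$. Put

$$Q_0(U)=\mathcal F(\psi U,U)/v-e^{Tr}|d|^2,$$

with $T$ a large constant.

The matrix $A$ is skew for $Q_0$, and $\psi$ is positive on eigenvectors with nonzero imaginary eigenvalue. Together with Sec. 5.2 this proves the last assertion of the lemma.

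Along solutions,

$$\frac{d}{dr}Q_0(U)=\Xi(U):=Q_0'(U)+2\lambda\operatorname{Re}Q_0(A_1U,U).$$

It suffices to find a Hermitian form $S$, bounded together with its derivative, such that

$$\Xi(U)+2\operatorname{Re}S(AU,U)\le-c\lambda|U|^2.\tag{15}$$

Then $Q=Q_0+S/p$ has the required property, because the remaining errors are $O(1/p)$. Condition (15) is convex in $S$, so we may solve it locally, block by block, and patch the solutions.

*Different clusters.* These blocks of $\Xi$ are cancelled exactly by solving Sylvester equations, since the spectra are disjoint.

*The block $\Pi_h$.* A large multiple of a Lyapunov form makes it negative definite.

*The block $\Pi_0$.* Here $\Xi\le[C+(C-T)e^{Tr}]\,|d|^2$, which is negative definite for large $T$.

*The blocks $\Pi_\pm$.* By (14), on $d=0$ we have $Q_0(U)=i\varpi(\Theta U,U)$, where $\Theta=-iA\psi$. Differentiating $\Theta\Pi_\pm=\pm\Pi_\pm$ gives $\Pi_\pm\Theta'\Pi_\pm=0$. As $\varpi$ is constant, $Q_0'$ vanishes on these blocks.

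What remains is $\lambda H$, where $H(U)=2\operatorname{Re}Q_0(A_1U,U)$. By (9), on an eigenvector with imaginary eigenvalue $\mu$,

$$H(U)=-\frac{2|U|^2}{v|\mu|}<0 .$$

At the base point there is therefore an $S_1$ with $H+S_1A+A^*S_1<0$. This is a form of the Kalman–Yakubovich–Popov lemma. If there were none, separation of convex sets would give a nonzero matrix $M\ge0$ with $AM+MA^*=0$ and $\operatorname{tr}(HM)\ge0$. Such an $M$ is a sum of terms $UU^*$ over eigenvectors of $A$, which gives $\operatorname{tr}(HM)<0$, a contradiction. The strict inequality persists near the base point, and we take $S=\lambda S_1$ on these blocks. ∎

**Lemma 2.** *Let $G>1$ on $[r',r'']\times K$, and let $r'$ and $r''$ be split. A solution that is dominant at $r''$ has $t\le p^{-3/4}$ at $r'$.*

*Proof.* Choose $\ell>0$ so that $[r',r'+2\ell]$ and $[r''-\ell,r'']$ are disjoint and split. By (A), the integral of $|U|^2$ over the second interval is exponentially larger than $|Q(U(r''))|$. Lemma 1 therefore gives

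$$Q(U(r'+\ell))\ge\frac{c\lambda}2\int_{r'+\ell}^{r''}|U|^2dr .$$

The last assertion of Lemma 1 supplies the upper bound required in (B). Apply (B) at $r'+\ell$, and then (A). ∎

## 7. Waves between the Alfvén Points

Let $\sigma_H>\sigma_c$. Fix a small interval $I=[r_-,r_+]$ about $r_*$. Then take $K$ below $\kappa_c$, and so close to it that both Alfvén points lie inside $I$. Throughout this section

$$\lambda=\lambda_0=\varepsilon/\ln p,$$

with $\varepsilon$ a small constant.

### 7.1 Normal form

By Sec. 5.1, the matrix $A$ separates smoothly on $I$ into three groups of variables:

- $x_F$, with eigenvalue $-\mu_F$;
- $\zeta$, which contains $+\mu_F$ and the four-dimensional definite block;
- $(\eta,\nu,d)$, on which $A(\eta,\nu,d)=(\nu,\ w\eta-\gamma\cdot d,\ 0)$ for a smooth vector $\gamma$.

This change of frame adds bounded terms to (8), but none to the equation for $d$. We simplify the result in three steps.

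First, the spectra of the three groups are disjoint. A substitution differing from the identity by $O(1/p)$ therefore reduces the couplings between them to $O(1/p)$.

Second, let $(m_{ij})$ be the bounded terms independent of $\lambda$ in the $(\eta,\nu)$ block. Replace $\nu$ by $\nu+(m_{11}\eta+m_{12}\nu)/p$. Then remove the resulting term $(m_{11}+m_{22})\nu$ by a Liouville substitution with a positive factor. This changes $w$ to

$$w_p=w+(m_{21}+m_{12}w)/p .$$

Third, remove the term proportional to $\lambda\nu$ in $d'$ by adding a multiple of $\lambda\eta/p$ to $d$.

The system becomes

$$\eta'=p\nu+R_1,\qquad \nu'=p(w_p\eta-\gamma\cdot d)+R_2,\qquad d'=\lambda\beta\eta+R_3,\tag{16}$$

$$\zeta'=(pA_\zeta+O(1))\zeta+O(|U|/p),\qquad x_F'=(-p\mu_F+O(1))x_F+O(|U|/p).$$

Here $\beta$ and $\gamma$ are smooth, and

$$|R_1|+|R_2|\le C(\lambda|U|+|d|),\qquad |R_3|\le C(\lambda|d|+|U|/p).$$

The homogeneous equation for $\zeta$ has a uniformly bounded propagator toward smaller $r$. At $r_\pm$, let $e_F$ be the unit vector along $x_F$, and let $e_A$ be the vector with $(\eta,\nu)=(1,-\sqrt w)$ and all other components zero. Up to $O(1/p)$, these vectors span the subspace $z=0$.

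### 7.2 Separation of the fast wave

By (13) and Lemma 2, the decaying solutions have a basis equal to $e_F+O(p^{-3/4})$ and $e_A+O(p^{-3/4})$ at $r_+$. Call the first of these solutions $U_F$.

The leading matrix of the third group is nilpotent at $(r_*,\kappa_c)$. For small $I$ it therefore has norm below $\mu_F/2$ in a suitable fixed basis. Let $t_F$ be the size of all the other components divided by $|x_F|$. As in Sec. 6.1,

$$t_F'\ge cp\,t_F-C(1+t_F)^2 .$$

Hence $U_F(r_-)$ is a positive multiple of $e_F+o(1)$.

Subtract a multiple of $U_F$ from the second solution to obtain a solution $U_A$ with $x_F(r_-)=0$. It has $t_F\ge1$ throughout $I$. Its component $x_F$ is thus bounded by the others and can be absorbed into the error terms. At $r_+$ the multiple subtracted is bounded, so the other components of $U_A$ still equal $e_A+O(p^{-3/4})$.

### 7.3 The Alfvén wave

Put

$$\rho=|w_p|+p^{-2/3},\qquad \phi=\frac{w_p}{w_p^2+p^{-4/3}},\qquad \tilde\eta=\eta-\phi\,\gamma\cdot d,\qquad \tilde d=d-\frac{\lambda\phi\,\nu}p\,\beta .$$

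Then $|\phi|\le C/\rho$ and $|\phi'|+p^{4/3}|1-\phi w_p|\le C/\rho^2$. Equations (16) give

$$\begin{aligned}
\tilde\eta'-p\nu&=R_1-(\phi\gamma)'\cdot d-\phi\,\gamma\cdot d',\\
\nu'-pw_p\tilde\eta&=R_2-p(1-\phi w_p)\,\gamma\cdot d,\\
\tilde d'&=R_3+\lambda\beta\big[(1-\phi w_p)\eta+\phi\,\gamma\cdot d-\phi R_2/p\big]-\lambda(\phi\beta)'\nu/p .
\end{aligned}\tag{17}$$

Measure $U_A$ in the norm

$$\mathcal N=\rho^{1/4}|\tilde\eta|+\rho^{-1/4}|\nu|+(p/\lambda)^{1/2}|\tilde d|+|\zeta| .$$

Since $p\rho^{3/2}\ge1$, we have $|d|\le C(\lambda/p)^{1/2}\mathcal N$ and $|U|\le C\rho^{-1/4}\mathcal N$. Insert these bounds into the right sides of (17) and into the error term for $\zeta$. In the same norm, these terms are at most

$$C\big[\lambda\rho^{-1}+(\lambda/p)^{1/2}\rho^{-7/4}\big]\mathcal N .$$

The zeros of $w_p$ are simple, so $\int_I\rho^{-1}dr\le C\ln p$ and $\int_I\rho^{-7/4}dr\le Cp^{1/2}$. The bracket therefore has integral

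$$O(\varepsilon+\lambda^{1/2}).\tag{18}$$

Without these error terms, $\tilde d$ is constant, $\zeta$ has a bounded propagator, and $\tilde\eta''=p^2w_p\tilde\eta$. Define

$$\mathcal E(r)=\exp\Big(p\int_r^{r_+}\sqrt{\max(w_p,0)}\,dr\Big),\qquad \Phi(\kappa)=p\int_{w_p<0}\sqrt{-w_p}\,dr .$$

The uniform Airy approximation at a simple turning point [15, Ch. 11, Thm. 3.1], matched between the two zeros, gives two standard facts about the scalar equation. Both hold uniformly on $K$.

- The propagator from $r'$ to $r\le r'$ has norm at most $C\mathcal E(r)/\mathcal E(r')$ in the norm $\mathcal N$.
- The solution equal to $w^{-1/4}e_A$ at $r_+$ equals $\mathcal E(r_-)\,w^{-1/4}[2\cos\Phi\;e_A+o(1)]$ at $r_-$.

The initial error of $U_A$ tends to zero in the norm $\mathcal N$, because $(p/\lambda)^{1/2}p^{-3/4}\to0$. Apply variation of constants and Gronwall's inequality to $\mathcal N/\mathcal E$, using (18). The result is

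$$U_A(r_-)=(\text{positive number})\cdot\big[\cos\Phi\;e_A+O(\varepsilon)+o(1)\big].\tag{19}$$

### 7.4 Sign of the determinant

By (13) and Lemma 2, no regular solution is dominant at $r_-$. Fix $\varepsilon$ small and suppose that $|\cos\Phi|\ge1/8$.

After normalization, the pair $(U_F,U_A)$ at $r_-$ can be deformed linearly into $(e_F,\cos\Phi\,e_A)$ through planes of dominant vectors. The determinant with the regular solutions does not vanish during this deformation.

The determinant of $(e_F,e_A)$ with the regular solutions is nonzero and continuous for real $L\in pK$, so its sign is constant. The orientation of the decaying plane relative to $(e_F,e_A)$ at $r_+$ is constant for the same reason. Hence

$$\operatorname{sign}D(\lambda_0,L)=s_0\operatorname{sign}\cos\Phi(L/p)\qquad\text{whenever }|\cos\Phi|\ge\tfrac18,\tag{20}$$

where $s_0=\pm1$ is independent of $L$.

## 8. Growing Modes

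It remains to show that both signs in (20) occur for integer $l$. Put

$$\Sigma(\kappa)=\int_{r_1}^{r_2}\sqrt{-w}\,dr .$$

Since $\Phi/p=\Sigma+O(1/p)$ in $C^1(K)$, raising $l$ by one changes $\Phi$ by $\Sigma'(L/p)+O(1/p)$.

At $(r_*,\kappa_c)$ the condition $G_r=0$ reads $\vartheta=(2+\theta)/5$. Also $G_\kappa=2\theta/\kappa$ and $r^2G_{rr}=(3+\theta-\theta^2)/2$. Expanding $G$ about its minimum gives

$$\Sigma'(\kappa_c)=-\pi G_\kappa\sqrt{\Gamma/2G_{rr}} .$$

With (11) this becomes

$$\Big(\frac{\Sigma'(\kappa_c)}\pi\Big)^2=\frac{100\,\theta}{(3+\theta-\theta^2)\,[5\theta(3-\theta)+(1+h^2)(2+\theta)^2]}\le\frac{100}{57+27h^2}.\tag{21}$$

The bound uses $0<\theta<1$ and $(2+\theta)^2\ge9\theta$. Thus $-2\pi<\Sigma'<0$ near $\kappa_c$. We must also avoid the value $-\pi$.

**Electron-ion plasma.** If $m_2\ge4m_1$, then $h^2\ge9/4$. By (21), $\Sigma'>-\pi$ near $\kappa_c$.

**Electron-positron plasma.** If $h=0$, then $w$ extends to all $r>1$ and $\kappa>0$ as the larger eigenvalue of $W_A$, which is simple. Hence $\Sigma$ is analytic on $(0,\kappa_c)$.

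As $\kappa\to0$, the matrix $W_A$ becomes diagonal and $\partial_\kappa W_A$ becomes off-diagonal. The bounded function $\partial_\kappa w$ therefore tends to zero for almost every $r$. By (10), $-w\ge c(r-r_1)(r_2-r)$ between the Alfvén points. Dominated convergence now gives

$$\Sigma'=-\int_{r_1}^{r_2}\frac{\partial_\kappa w}{2\sqrt{-w}}\,dr\to0 .$$

So $\Sigma'$ is not identically $-\pi$ on any interval.

In both cases we can choose $K$ so that $\Sigma'(K)$ is a compact subset of $(-2\pi,0)\setminus\{-\pi\}$. Summation by parts shows that $\sum e^{i\Phi}$ and $\sum e^{2i\Phi}$, taken over the integers $l$ with $L/p\in K$, are bounded. The mean of $\cos\Phi$ thus tends to $0$, and the mean of $\cos^2\Phi$ tends to $1/2$.

The positive and negative parts of $\cos\Phi$ then each have mean at least $1/4-o(1)$. Hence at least one eighth of these multipoles have $\cos\Phi\ge1/8$, and at least one eighth have $\cos\Phi\le-1/8$.

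By (5), $D(2,L)$ never vanishes, so it has one sign for all $L\in pK$. By (20), $D(\lambda_0,L)$ has the opposite sign on one of the two classes just found. For each $l$ in that class, $D$ has a zero between $\lambda_0$ and $2$.

Finally, suppose that $G>1$ on $[1,\infty)\times K$. Then (13) and Lemma 2, applied to $[r_a,R_0]$, show that no nonzero decaying solution is regular. We have proved the following.

**Theorem.** *Consider the cold freefalling plasma of Sec. 2, and let $\sigma_c=25\sqrt{15}/18$.*

1. *For all masses, densities and field strengths, every growing mode has $\operatorname{Re}\lambda\le5/(4r_H)$, and none is spherically symmetric.*

2. *Let $m_2=m_1$ or $m_2\ge4m_1$, and let $\sigma_H>\sigma_c$. There are $c,p_0>0$, depending only on $\sigma_H$ and $m_2/m_1$, such that for every $p\ge p_0$ at least $cp$ values of $l$ carry a growing mode with real $\lambda$ and*
$$\frac{c}{r_H\ln p}\le\lambda\le\frac5{4r_H}.$$
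*These modes solve the full linearized equations (1) and (2). They are smooth at the future horizon and decay exponentially at infinity.*

3. *Let $0<\sigma_H\le\sigma_c$, with any masses, and let $K\subset(0,\infty)$ be a compact interval. There is a $\delta>0$ such that, for large $p$, no growing mode with $L/p\in K$ has real $\lambda\ge p^{-\delta}/r_H$. The same holds for $\sigma_H>\sigma_c$ when $K\subset(\kappa_c,\infty)$.*

## 9. Concluding Remarks

The imaginary wave numbers of the local analysis mark the super-Alfvénic region, where the stationary Alfvén field is evanescent. The instability proved here arises when that region is interrupted by a sub-Alfvénic shell. Such a shell first appears at $r=5r_H/3$, when $\sigma_H=\sigma_c$.

The unstable modes vary across the field on the scale of the skin depth, so they depend on two-fluid dispersion. Their growth time is at most a constant times $r_H\ln p$, only logarithmically longer than the infall time. By part 1 of the theorem, no mode can grow on the time scale of the plasma frequency when $p$ is large.

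For mass ratios strictly between 1 and 4, the proof of part 2 applies unless the middle member of (21) equals one. This excludes at most four values of $\sigma_H$ for each ratio. The constants $c$ and $p_0$ have not been evaluated.

Part 3 shows that the threshold is sharp for the non-oscillating modes constructed here. It does not exclude oscillating or more slowly growing modes below $\sigma_c$. Pressure, kinetic damping, self-gravity and nonlinear saturation lie outside the present treatment.
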